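\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{defn}[theorem]{\indent Definition}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{remark}{\indent Remark}[section]
\numberwithin{equation}{section}

\title{A short classification of the groups\\ with essential dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent Abstract. Chu, Hu, Kang and Zhang listed the finite groups
of essential dimension one over an arbitrary field, using the
theorems of Klein and Dickson on subgroups of $SL_2$ [Asian J.\
Math.\ {\bf 12} (2008)]. We give a short proof which needs neither
theorem. Such a group acts on the projective line with orbit lengths
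of greatest common divisor one, and a single count of fixed points
then determines it. In odd characteristic we also correct the list,
from which a family of affine groups was omitted.

\section{Introduction}

Let $G$ be a nontrivial finite group and $K$ be a field of
characteristic $p\ge 0$. Buhler and Reichstein \cite{BR} attached to
these data a positive integer $\ed_K(G)$, the essential dimension;
see \cite{BF,Ka} for the theory over general fields. They also
obtained the first description of the groups for which it equals one.

\begin{theorem}\label{t1.1}
{\rm (Buhler and Reichstein \cite[Theorem 6.2]{BR})} Over a field of
characteristic zero containing all roots of unity, the nontrivial
finite groups of essential dimension one are the cyclic groups and
the dihedral groups $D_n$ with $n$ odd.
\end{theorem}

Chu, Hu, Kang and Zhang treated arbitrary fields in
\cite[Theorems 1.2--1.6]{CHKZ}. Our aim is a short proof of their
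classification. We first state it in one piece. The group $A(n,p^r)$
below is the group of maps $t\mapsto at+b$, where $a^n=1$ and $b$
runs over an $\F_p(\zeta_n)$-vector space with $p^r$ elements. For
odd $n$ it is the group $G(n,p^r)$ of \cite{CHKZ} (see Definition
\ref{d3.1}).

\begin{theorem}\label{t1.2}
We have $\ed_K(G)=1$ if and only if $G$ is isomorphic to a group of
one of the following types.

{\rm (1)} $\Z/n\Z$, where $\zeta_n\in K$.

{\rm (2)} $\Z/n\Z$ or $D_n$, where $n\ge3$ is odd and
$\zeta_n+\zeta_n^{-1}\in K$.

{\rm (3)} $A(n,p^r)$, where $p>0$, $\zeta_n\in K$ and $[K:\F_p]\ge r$.

{\rm (4)} $SL_2(\F_q)$, where $p=2$ and $\F_q\subset K$.
\end{theorem}

For $p=0$ and $p=2$ this contains \cite[Theorem 1.2]{CHKZ}. For odd
$p$ that theorem allows only the cyclic groups, the dihedral groups
and the groups $G(n,p^r)$, and it is false as stated: the group
$A(4,5)$ of all maps $t\mapsto at+b$ over $\F_5$ is a counterexample.
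Remark \ref{r4.1} says exactly which groups must be added. The other
four theorems of \cite{CHKZ} hold unchanged, and we keep their
numbers.

\begin{theorem}\label{t1.3}
Let $n\ge2$. Then $\ed_K(\Z/n\Z)=1$ exactly in the following cases:
{\rm (a)} $p\nmid n$, $n$ is odd and $\zeta_n+\zeta_n^{-1}\in K$;
{\rm (b)} $p\nmid n$, $n$ is even and $\zeta_n\in K$;
{\rm (c)} $n=p$.
\end{theorem}

\begin{theorem}\label{t1.4}
We have $\ed_K(D_n)=1$ exactly in the following cases:
{\rm (a)} $p\nmid n$, $n$ is odd and $\zeta_n+\zeta_n^{-1}\in K$;
{\rm (b)} $n=p$ is odd;
{\rm (c)} $n=p=2$ and $|K|\ge4$.
\end{theorem}

\begin{theorem}\label{t1.5}
Suppose that $p>0$. For $\ed_K(G(n,p^r))=1$ it is necessary and
sufficient that $n$ be odd, $\zeta_n\in K$ and $[K:\F_p]\ge r$.
\end{theorem}

\begin{theorem}\label{t1.6}
Suppose that $p=2$ and $q$ is a power of $2$. For
$\ed_K(SL_2(\F_q))=1$ it is necessary and sufficient that
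$\F_q\subset K$.
\end{theorem}

The proofs in \cite{CHKZ} rest on the lists of Klein and Dickson
\cite[p.404]{Su}, on the value of $\ed_K((\Z/2\Z)^2)$, and on
computations with degrees of rational functions. Ledet \cite{Le}
showed that $\ed_K(G)=1$ if and only if $G$ has an embedding in
$PGL_2(K)$ which lifts to $GL_2(K)$; see \cite{Fak} for group
schemes. The shortest route we know through the literature is to
test this criterion against a classification of the finite subgroups
of $PGL_2(K)$. Such classifications are given by Beauville \cite{Be}
and Faber \cite{Fab}, and recently by Flavell \cite{Fl}, who proves
Dickson's theorem by counting fixed points on the projective line.

We borrow Ledet's criterion and this count, and prove both below. The
count is classical when $p\nmid|G|$. When $p$ divides $|G|$, Formula
\eqref{e4.2} and the way to reach it are in the proof of
\cite[Theorem D]{Fl}. Testing an action on Sylow subgroups is also a
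familiar idea in this subject (see \cite{Du}).

The simplification comes from using the lift to $GL_2(K)$
\emph{before} counting. The lift forces the orbit lengths to have
greatest common divisor one (Lemma \ref{l3.4}), and the case analysis
for $p$ dividing $|G|$ then becomes the single line \eqref{e4.3}. We
never have to recognize the polyhedral groups, the groups
$PSL_2(\F_q)$ and $PGL_2(\F_q)$ for odd $q$, or the exceptional $A_5$
in characteristic $3$. The subfield $\F_q\subset K$ is read off from
the stabilizer of two points. Beyond the definition of $\ed_K(G)$, we
use only L\"uroth's theorem, linear algebra and elementary group
theory.

Section 2 reduces the problem to groups of $2\times2$ matrices.
Section 3 treats the groups which fix a point of the projective line.
Theorem \ref{t1.2} is proved in Section 4, and the remaining theorems
are deduced in Sections 5--8.

Standing notation and terminology. Throughout, $p=\ch K$,
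$\overline K$ is an algebraic closure of $K$, and $G$ is finite and
nontrivial. The dihedral group $D_n$ has order $2n$. The condition
$p\nmid n$ always holds when $p=0$. The symbol $\zeta_n$ stands for a
primitive $n$-th root of unity in $\overline K$, and its use
presupposes that $p\nmid n$. Whether $\zeta_n+\zeta_n^{-1}$ lies in
$K$ does not depend on the choice of $\zeta_n$, since
$\zeta^i+\zeta^{-i}$ is an integer polynomial in $\zeta+\zeta^{-1}$.
Matrices act on $\PP^1(\overline K)=\overline K\cup\{\infty\}$ by
fractional linear maps. Points, orbits and stabilizers always refer
to this action, so the fixed points of a matrix are its eigenlines.

\section{Preliminaries}

\begin{defn}\label{d2.1}\rm
Take a faithful finite-dimensional representation $V$ of $G$ over
$K$. Then $\ed_K(G)$ is the least transcendence degree over $K$ of a
$G$-stable field $E$, with $K\subset E\subset K(V)$, on which $G$
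acts faithfully. Every choice of $V$ gives the same number
(\cite[Theorem 3.1]{BR}, \cite[Section 2]{Ka}). It is positive
because $K$ is algebraically closed in $K(V)$.
\end{defn}

\begin{theorem}\label{t2.2}
{\rm (L\"uroth's theorem; see \cite{Ig}, \cite[Theorem 5.1]{Ka})} For
any field $K$, a field between $K$ and the rational function field
$K(x_1,\ldots,x_n)$ which has transcendence degree one over $K$ is of
the form $K(u)$.
\end{theorem}

Call a subgroup of $GL_2(K)$ \emph{scalar-free} if the identity is
its only scalar matrix. Such a group acts faithfully on
$\PP^1(\overline K)$.

\begin{lemma}\label{l2.3}
{\rm (Ledet's criterion \cite{Le})} We have $\ed_K(G)=1$ if and only
if $G$ is isomorphic to a scalar-free subgroup of $GL_2(K)$.
\end{lemma}

\begin{proof}
A scalar-free group acts faithfully on $K(x/y)\subset K(x,y)$, so its
essential dimension is one.

Conversely, let $\ed_K(G)=1$. By Theorem \ref{t2.2}, $G$ acts
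faithfully on a subfield $K(u)$ of $K(V)$. Write $u=f/g$ with $f,g$
coprime in the polynomial ring $K[V]$. They are linearly independent,
as $u\notin K$. For $\sigma\in G$ there are $a,b,c,d\in K$ with
$ad-bc\ne0$ and
\[
\frac{\sigma f}{\sigma g}=\sigma u=\frac{au+b}{cu+d}
=\frac{af+bg}{cf+dg}.
\]
The two outer fractions are in lowest terms, so their numerators and
denominators agree up to a factor in $K^\times$. Hence $G$ preserves
the plane $Kf+Kg$. An element acting on this plane as a scalar fixes
$u$, and is therefore the identity.
\end{proof}

\begin{lemma}\label{l2.4}
Let $G\subset GL_2(K)$ be scalar-free and let $\sigma\in G$ have
order $n>1$.

{\rm (1)} If $p\mid n$, then $n=p$, and $\sigma$ has exactly one
fixed point. This point lies in $\PP^1(K)$.

{\rm (2)} If $p\nmid n$, then $\sigma$ has exactly two fixed points
and $\zeta_n+\zeta_n^{-1}\in K$. If moreover $n$ is even, then
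$\zeta_n\in K$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the eigenvalues of $\sigma$. If $\alpha=\beta$,
then $\sigma$ is conjugate over $\overline K$ to a Jordan block,
which acts as a nontrivial translation. So $\sigma$ has one fixed
point and $n=p$. From $\alpha^p=1$ we get $\alpha=1$, so the
eigenline is defined over $K$.

If $\alpha\ne\beta$, there are two fixed points, and
$\zeta=\alpha/\beta$ has order $n$. Hence $p\nmid n$ and
$\zeta+\zeta^{-1}=(\operatorname{tr}\sigma)^2/\det\sigma-2\in K$. If
$n$ is even, $\sigma^{n/2}$ has the distinct eigenvalues $1$ and
$-1$. Its eigenlines are defined over $K$ and preserved by $\sigma$,
so $\alpha,\beta\in K$.
\end{proof}

\section{Groups with a fixed point}

\begin{defn}\label{d3.1}\rm
Let $p>0$, $p\nmid n$ and $r\ge1$. Let $\xi$ be $\zeta_n$ or
$\zeta_n^2$, and let $W$ be an $\F_p(\xi)$-vector space with $p^r$
elements; thus $[\F_p(\xi):\F_p]$ is required to divide $r$. Form the
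semi-direct product $W\rtimes\langle\tau\rangle$, where $\tau$ has
order $n$ and acts on $W$ as multiplication by $\xi$. We denote it by
$A(n,p^r)$ when $\xi=\zeta_n$. When $\xi=\zeta_n^2$ it is the group
$G(n,p^r)$ of \cite[Definition 3.4]{CHKZ}.
\end{defn}

For odd $n$ we have $\langle\zeta_n^2\rangle=\langle\zeta_n\rangle$,
so $G(n,p^r)\simeq W\rtimes\langle\zeta_n\rangle\simeq A(n,p^r)$.

\begin{lemma}\label{l3.2}
Let $F$ be $K$ or $\overline K$, and let $H$ be a finite group of
maps $t\mapsto at+b$ with $a\in F^\times$, $b\in F$. Let $q$ be the
order of its subgroup of translations, and write $|H|=qd$. Then
$p\nmid d$ and $\zeta_d\in F$. If $q=1$, then $H$ is cyclic.
Otherwise $p>0$, $q=p^r$ with $r\le[F:\F_p]$, $d$ divides $q-1$, and
$H\simeq A(d,p^r)$.
\end{lemma}

\begin{proof}
The coefficient $a$ gives a homomorphism $H\to F^\times$. Its image
has order $d$, so it is $\langle\zeta_d\rangle$. Its kernel consists
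of the translations by a finite additive group $W\subset F$. If
$d>1$, an element with $a=\zeta_d$ fixes a point of $F$, which we
move to $0$. Thus $H=W\rtimes\langle\zeta_d\rangle$, where $\zeta_d$
acts on $W$ by multiplication. In particular $W$ is an
$\F_p(\zeta_d)$-vector space if $q>1$, and $\langle\zeta_d\rangle$
acts freely on its $q-1$ nonzero elements.
\end{proof}

\begin{lemma}\label{l3.3}
Let $G\subset GL_2(K)$ be scalar-free and fix a point. If
$p\nmid|G|$, then $G$ is cyclic. Otherwise $G$ is of type {\rm (3)}
in Theorem \ref{t1.2}.
\end{lemma}

\begin{proof}
Move the point to $\infty$ and apply Lemma \ref{l3.2}. In the first
case take $F=\overline K$. In the second case $G$ has an element of
order $p$, so the point lies in $\PP^1(K)$ by Lemma \ref{l2.4}, and
we may take $F=K$.
\end{proof}

Call an orbit \emph{short} if its length is less than $|G|$. The
short orbits consist of the fixed points of the non-identity
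elements, so they are finite in number. The next lemma is the key to
the proof.

\begin{lemma}\label{l3.4}
Let $G\subset GL_2(K)$ be scalar-free.

{\rm (1)} Every subgroup of prime power order fixes a point.

{\rm (2)} The lengths of the short orbits have greatest common
divisor one.

{\rm (3)} If $G$ contains $(\Z/2\Z)^2$, then $p=2$ and $|K|\ge4$.
\end{lemma}

\begin{proof}
(1) A nontrivial subgroup of prime power order has a central element
$z\ne1$. Since $z$ is not scalar, its eigenspaces are lines, and the
subgroup preserves each of them.

(2) Every orbit length divides $|G|$. For a prime $\ell$ dividing
$|G|$, a fixed point of a Sylow $\ell$-subgroup lies in a short orbit
of length prime to $\ell$.

(3) This subgroup fixes a point and is not cyclic. By Lemma
\ref{l3.3} it is of type (3), and its order forces $p^r=2^2$.
\end{proof}

\section{Proof of Theorem \ref{t1.2}}

By Lemma \ref{l2.3}, we must show that the groups listed are exactly
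the nontrivial finite scalar-free subgroups of $GL_2(K)$, up to
isomorphism.

Each of them occurs. For types (1) and (3) take the matrices
$\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ with
$a^n=1$ and $b\in W$. Here $W=0$ for type (1). For type (3), $W$ is
an $\F_p(\zeta_n)$-subspace of $K$ with $p^r$ elements; it exists
because $p^r\le|K|$ and $p^r$ is a power of $|\F_p(\zeta_n)|$. For
type (2) take, as in \cite{CHKZ},
\[
T=\begin{pmatrix}0&-1\\1&\zeta_n+\zeta_n^{-1}\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The matrix $T$ has the distinct eigenvalues $\zeta_n^{\pm1}$, and
$STS=T^{-1}$. So $S$ and $T$ generate $D_n$. This group has trivial
center, hence it and its subgroup $\Z/n\Z$ are scalar-free. Finally
$SL_2(\F_q)$ is scalar-free in characteristic $2$.

Conversely, let $G\subset GL_2(K)$ be scalar-free, of order $N$. We
distinguish three cases according to the least length of an orbit.

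\medskip
Case 1. The least length is $1$.

By Lemma \ref{l3.3}, $G$ is of type (3), or it is cyclic with
$p\nmid N$. In the latter event it is of type (1) or (2) by Lemma
\ref{l2.4}.

\medskip
Case 2. The least length is $2$.

Move an orbit of length $2$ to $\{0,\infty\}$, working over
$\overline K$. The elements fixing both points act as $t\mapsto at$,
so they form a cyclic group of order $n=N/2$ with $p\nmid n$. The
other elements act as $t\mapsto c/t$, so $G\simeq D_n$. We have
$n>1$, since a group of order $2$ fixes a point. If $n$ were even,
$G$ would contain $(\Z/2\Z)^2$ with $p\ne2$, contrary to Lemma
\ref{l3.4}. So $n$ is odd, and $G$ is of type (2) by Lemma
\ref{l2.4}.

\medskip
Case 3. Every orbit has length at least $3$.

Let $m_1,\ldots,m_k$ be the lengths of the short orbits. They divide
$N$, and $3\le m_i\le N/2$. Let $e$ be the number of elements of
order $p$, so that $e=0$ if $p\nmid N$. Count the pairs $(\sigma,x)$
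with $\sigma\ne1$ and $\sigma x=x$. An orbit of length $m_i$
contributes $m_i(N/m_i-1)$ pairs, so Lemma \ref{l2.4} gives
\begin{equation}\label{e4.1}
\sum_{i=1}^k(N-m_i)=2(N-1)-e.
\end{equation}

Step 1. We show that $p\mid N$.

Otherwise \eqref{e4.1} reads $\sum m_i=(k-2)N+2$, and the bounds on
$m_i$ force $k=3$. Say $m_1\ge m_2\ge m_3$. Then $m_1>N/3$, so
$m_1=N/2$. Now $m_2+m_3=N/2+2$ gives $N/4<m_2<N/2$, so $m_2=N/3$.
Thus $N=6c$ for an integer $c$, and the lengths are $3c$, $2c$,
$c+2$. By Lemma \ref{l3.4}(2), $c$ is odd. But $c+2$ divides $6c$,
hence divides $12$. So $c=1$ and $m_2=2$, a contradiction.

Step 2. We determine the short orbits.

Let $P$ be a Sylow $p$-subgroup, of order $q$. By Lemmas \ref{l3.4}
and \ref{l2.4} it fixes a point of $\PP^1(K)$, which we move to
$\infty$. Let $\Omega$ be the orbit of $\infty$, and number the
orbits so that $m_1=|\Omega|$. Note that $\Omega\subset\PP^1(K)$. By
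Lemma \ref{l3.2}, $P$ is the group of translations in the stabilizer
of $\infty$, and $N=m_1qd$ with $d\le q-1$. Since $P$ acts freely on
the nonempty set $\Omega\setminus\{\infty\}$, we have $m_1\ge q+1$.

Every element of order $p$ is conjugate into $P$, so its only fixed
point lies in $\Omega$. Each point of $\Omega$ is fixed by exactly
$q-1$ such elements. Hence $e=m_1(q-1)$, and \eqref{e4.1} becomes
\[
\sum_{i=2}^k(N-m_i)=N-2-m_1(q-2)<N.
\]
Each term on the left is at least $N/2$, so $k\le2$. By Lemma
\ref{l3.4}(2), $k=2$ and $\gcd(m_1,m_2)=1$. Thus
\begin{equation}\label{e4.2}
m_2=2+m_1(q-2),
\end{equation}
and $q>2$ because $m_2\ge3$. As $m_2$ divides $N=m_1qd$ and is prime
to $m_1$, it divides $qd$. Therefore
\begin{equation}\label{e4.3}
q(q-1)\ \ge\ qd\ \ge\ m_2\ \ge\ 2+(q+1)(q-2)\ =\ q(q-1).
\end{equation}
Equality holds throughout, so $d=q-1$, $m_2=q(q-1)$ and $m_1=q+1$.
Since $m_2$ is even, $m_1$ is odd. Hence $p=2$.

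Step 3. We identify $G$.

After an affine change of coordinate over $K$, we may assume that
$0,1\in\Omega$. The group $P$ is transitive on the $q$ points of
$\Omega\setminus\{\infty\}$, so the subgroup of $G$ fixing both $0$
and $\infty$ has order $q-1$. It therefore consists of the maps
$t\mapsto at$ with $a^{q-1}=1$, that is, with $a\in\F_q^\times$.
Applying them to the point $1$, we find that $\Omega=\PP^1(\F_q)$. In
particular $\F_q\subset K$.

A fractional linear map sending $0,1,\infty$ into $\PP^1(\F_q)$ is
defined over $\F_q$. So $G$ embeds in $PGL_2(\F_q)$, and both groups
have order $(q+1)q(q-1)$. Since $q$ is even,
$G\simeq PGL_2(\F_q)\simeq SL_2(\F_q)$, which is of type (4).
\hfill$\square$

\begin{remark}\label{r4.1}\rm
The groups missing from \cite[Theorem 1.2]{CHKZ} are exactly the
groups $A(n,p^r)$ of type (3) with $n$ even and $np^r>2p$. Indeed,
such a group has trivial center, so it is neither cyclic nor
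isomorphic to $G(n,p^r)$, in which $\tau^{n/2}$ is central. It is not
dihedral, since by Lemma \ref{l2.4} it has no element of order
$np^r/2$. The other groups of type (3) are $G(n,p^r)$ with $n$ odd
and $A(2,p)\simeq D_p$. The omission arises in
\cite[Section 4, Case 2]{CHKZ}, where the image of $G(2n,p^r)$ in
$PSL_2(\overline K)$ is taken to be $G(n,p^r)$. That image is
$A(n,p^r)$.
\end{remark}

\section{Proof of Theorem \ref{t1.3}}

If $\ed_K(\Z/n\Z)=1$, then Lemmas \ref{l2.3} and \ref{l2.4}, applied
to a generator, give (a), (b) or (c). Conversely, in these three
cases the group is of type (2), (1) or (3) respectively in Theorem
\ref{t1.2}, since $\Z/p\Z=A(1,p)$. \hfill$\square$

\section{Proof of Theorem \ref{t1.4}}

For $n=1$ condition (a) always holds, and $\ed_K(D_1)=1$ by Theorem
\ref{t1.3}. So let $n\ge2$.

Suppose that $\ed_K(D_n)=1$, and realize $D_n$ as a scalar-free
group. If $n$ is odd, Lemma \ref{l2.4} gives (a) or (b). If $n$ is
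even, Lemma \ref{l3.4}(3) gives $p=2$ and $|K|\ge4$, and then $n=2$
by Lemma \ref{l2.4}.

Conversely, in case (a) the group is of type (2). In cases (b) and
(c) it is $A(2,p)$ and $A(1,2^2)$ respectively, of type (3).
\hfill$\square$

\section{Proof of Theorem \ref{t1.5}}

Under the stated conditions $G(n,p^r)\simeq A(n,p^r)$ is of type (3).

Conversely, suppose that $G=G(n,p^r)=W\rtimes\langle\tau\rangle$ has
essential dimension one, and realize it as a scalar-free group. If
$n$ were even, then $p$ would be odd and the involution $\tau^{n/2}$
would centralize $W$. This would give an element of order $2p$,
contrary to Lemma \ref{l2.4}. So $n$ is odd.

By Lemmas \ref{l3.4} and \ref{l2.4}, $W$ has exactly one fixed point.
As $W$ is normal, $G$ fixes this point. By Lemma \ref{l3.3},
$G\simeq A(n',p^{r'})$ with $\zeta_{n'}\in K$ and $[K:\F_p]\ge r'$.
Comparing orders gives $n'=n$ and $r'=r$. \hfill$\square$

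\section{Proof of Theorem \ref{t1.6}}

If $\F_q\subset K$, the group is of type (4). Conversely, let
$\ed_K(SL_2(\F_q))=1$. We may assume that $q\ge4$, since
$\F_2\subset K$. Then $SL_2(\F_q)$ is a nonabelian simple group
\cite[Theorem 9.9, p.78]{Su}, whereas the groups of types (1)--(3)
are solvable. By Theorem \ref{t1.2} it is isomorphic to some
$SL_2(\F_{q'})$ with $\F_{q'}\subset K$. The order $q(q^2-1)$
determines $q$, so $q'=q$. \hfill$\square$

\begin{thebibliography}{CHKZ}

\bibitem[Be]{Be}
A. Beauville, {\it Finite subgroups of $PGL_2(K)$}, in ``Vector
bundles and complex geometry'', Contemp. Math. {\bf 522} (2010),
23--29.

\bibitem[BF]{BF}
G. Berhuy and G. Favi, {\it Essential dimension: a functorial point
of view (after A. Merkurjev)}, Doc. Math. {\bf 8} (2003), 279--330.

\bibitem[BR]{BR}
J. Buhler and Z. Reichstein, {\it On the essential dimension of a
finite group}, Compositio Math. {\bf 106} (1997), 159--179.

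\bibitem[CHKZ]{CHKZ}
H. Chu, S.-J. Hu, M. Kang and J. Zhang, {\it Groups with essential
dimension one}, Asian J. Math. {\bf 12} (2008), 177--192. All
references to this paper, including the correction, are to the
version arXiv:math/0611917.

\bibitem[Du]{Du}
A. Duncan, {\it Finite groups of essential dimension 2}, Comment.
Math. Helv. {\bf 88} (2013), 555--585.

\bibitem[Fab]{Fab}
X. Faber, {\it Finite $p$-irregular subgroups of $PGL_2(k)$},
arXiv:1112.1999.

\bibitem[Fak]{Fak}
N. Fakhruddin, {\it Finite group schemes of essential dimension one},
Doc. Math. {\bf 25} (2020), 55--64.

\bibitem[Fl]{Fl}
P. Flavell, {\it On the finite subgroups of the 2-dimensional general
linear groups}, arXiv:2607.19998.

\bibitem[Ig]{Ig}
J. Igusa, {\it On a theorem of Lueroth}, Mem. Coll. Sci. Univ. Kyoto
Ser. A Math. {\bf 26} (1951), 251--253.

\bibitem[Ka]{Ka}
M. Kang, {\it Essential dimensions of finite groups},
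arXiv:math/0611673.

\bibitem[Le]{Le}
A. Ledet, {\it Finite groups of essential dimension one}, J. Algebra
{\bf 311} (2007), 31--37.

\bibitem[Su]{Su}
M. Suzuki, {\it Group theory I}, Springer-Verlag, Berlin, 1982.

\end{thebibliography}

\end{document}
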